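\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\pf}{\noindent\textbf{Proof}\par\medskip}
\newcommand{\eop}{\qquad$\Box$\medskip}

\begin{document}

\title{Decomposition and Similarity of Nests in von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify up to similarity the nests in an arbitrary $\sigma$-finite von Neumann algebra. An order isomorphism between two nests defines a reflexive bimodule, which is the direct sum of a radical part and an ideal of its diagonal. We prove that the isomorphism is implemented by an invertible element of the algebra if and only if it sends intervals to equivalent projections and this ideal contains a partial isometry between two canonical projections. For $B(H)$ this is Davidson's classification. In types II$_\infty$ and III the second condition is independent of the first. We deduce a characterization of the nests in a factor along which every positive invertible operator can be factored. In a type III factor they are exactly the countable nests.
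\end{abstract}

\section{Introduction}

In this paper we determine when two nests in a von Neumann algebra are similar.

Let $M$ be a von Neumann algebra acting on $H$. A \textbf{nest} in $M$ is a totally ordered set of projections of $M$ which contains $0$ and $I$ and is closed under arbitrary suprema and infima. Its \textbf{intervals} are the differences $N'-N$ of its elements, where $N<N'$. If $\theta:\cl N_1\to\cl N_2$ is an order isomorphism of nests, we write $\theta(N'-N)=\theta(N')-\theta(N)$. An invertible operator $S$ \textbf{implements} $\theta$ if
$$S(N(H))=\theta(N)(H)\quad\text{for all } N\in\cl N_1 .$$
The nests are \textbf{similar} if some order isomorphism is implemented by an invertible element of $M$.

For $M=B(H)$, with $H$ separable, the problem of deciding which isomorphisms are implemented goes back to Ringrose. It is tied to questions of Kadison and Singer on triangular algebras and of Gohberg and Krein on factorization; see \cite{dav}. Building on a theorem of Andersen \cite{and}, Larson \cite{lar} showed that all continuous nests are similar. Davidson \cite{davsim} then proved the Similarity Theorem: $\theta$ is implemented if and only if it preserves the dimension of intervals. Finite von Neumann algebras behave in the opposite way. There, by Arveson's factorization theorem \cite{arv67}, an isomorphism which is implemented at all is implemented by a unitary.

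Nests in general von Neumann algebras were studied by Gilfeather and Larson \cite{gl}, Larson and Solel \cite{ls1,ls2}, Pitts \cite{pit}, and Kaftal, Larson and Weiss \cite{klw}. See \cite{bk,jj} for recent work on the related factorization properties. As far as we know, no classification up to similarity was available in type II$_\infty$ or type III. The proofs for $B(H)$ depend on the compact operators, whereas a type III factor with separable predual is a simple algebra. Moreover, replacing dimension by Murray--von Neumann equivalence gives a false statement (Example 5.7).

The missing invariant comes from a decomposition theorem. Eleftherakis \cite{el} proved that a reflexive masa bimodule $\cl U$ is the direct sum of a radical part $\cl U_0$ and an ideal of a ternary ring of operators $\Delta(\cl U)$, its diagonal. An analogous result for nest subalgebras is due to Larson and Solel \cite{ls2}. An order isomorphism $\theta$ has the bimodule and the diagonal
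\begin{align*}
\cl U&=\{X\in M: XN=\theta(N)XN\ \text{for all } N\in\cl N_1\},\\
\Delta(\cl U)&=\{X\in M: XN=\theta(N)X\ \text{for all } N\in\cl N_1\}.
\end{align*}
Let $Q_i$ be the supremum of the supports of the positive normal functionals $\psi$ on $M$ such that $\psi(NX)=\psi(XN)$ for all $N\in\cl N_i$ and $X\in M$. Then the decomposition reads $\cl U=\cl U_0\oplus Q_2\Delta(\cl U)Q_1$ (Theorem 6.1).

Our main result (Theorem 5.3) is that, for every $\sigma$-finite $M$, the isomorphism $\theta$ is implemented by an invertible element of $M$ if and only if
\begin{itemize}
\item[(a)] every interval $E$ of $\cl N_1$ is equivalent in $M$ to $\theta(E)$, and
\item[(b)] $\Delta(\cl U)$ contains a partial isometry with initial projection $Q_1$ and final projection $Q_2$.
\end{itemize}
The invertible element can then be taken arbitrarily close to a unitary. In $B(H)$ the projection $Q_i$ is the sum of the atoms, so (b) follows from (a) and we recover Davidson's criterion. His theorem also makes the difference from the unitary compact, a refinement which we do not pursue. In a finite algebra $Q_i=I$ and we recover Arveson's rigidity. A factor of type II$_\infty$ or III can exhibit both kinds of behaviour.

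As an application we extend Larson's factorization theorem \cite{lar} from $B(H)$ to all $\sigma$-finite factors (Theorem 7.1).

The main tool is a substitute for the compact operators. It is a C*-algebra $\cl K$ which depends on the nest and need not be an ideal. We show by a duality argument that $\cl K$ is $w^*$-dense in the corner $Q_i^\bot MQ_i^\bot$ (Theorem 3.2). This allows us to prove that the part of a nest lying in this corner can be absorbed (Theorem 4.5). The scheme of the absorption argument, through quasicentral approximate units, is the one used by Arveson for Voiculescu's theorem \cite{arv77} and for Andersen's theorem \cite{arv83}. What is new is Theorem 3.2, and the selection of mutually orthogonal projections in Lemmas 4.2 and 4.3, which works for all types and any centre. The passage from close nests to similar nests is a known argument \cite{lan,dav}.

\bigskip

We fix the notation and recall the facts which we need. All von Neumann algebras are assumed \textbf{$\sigma$-finite}, and $\omega$ denotes a faithful normal state. We write $\sim$ and $\precsim$ for Murray--von Neumann equivalence and subequivalence, and $c(P)$ for the central support of $P$.

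\begin{itemize}
\item[(F1)] A properly infinite projection is equivalent to its central support \cite[Theorem 6.3.4]{kr}.
\item[(F2)] Every $f\in M^*$ has a normal part $f^n$. The map $f\mapsto f^n$ is a positive linear projection onto $M_*$ which commutes with left and right multiplication by $M$, and $f^n\le f$ when $f\ge0$ \cite[Section III.2]{tak}.
\item[(F3)] (Hahn--Banach.) Let $p$ be sublinear on a real vector space, and let $q$ be additive and positively homogeneous on a convex cone, with $q\le p$ on the cone. Then there is a linear functional $f\le p$ with $f\ge q$ on the cone.
\end{itemize}

A \textbf{chain} in $M$ is an increasing family $e=(e_t)_{t\in[0,1]}$ of projections of $M$ with $e_0=0$. It is \textbf{unital} if $e_1=I$. A \textbf{cell} is a set $J=(s,t]\subset[0,1]$, and we put $e(J)=e_t-e_s$. A \textbf{partition} $F$ is a finite family of disjoint cells with union $(0,1]$. Partitions are directed by refinement. We write
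$$\Delta_F(X)=\sum_{J\in F}e(J)Xe(J).$$
For unital chains $e,e'$ we put
$$\cl U(e,e')=\{X\in M:(I-e'_t)Xe_t=0\ \text{for all } t\}.$$
Each $\Delta_F$ is multiplicative on the algebra $\cl U(e,e)$. An invertible $S\in M$ satisfies $S(e_t(H))=e'_t(H)$ for all $t$ exactly when $S\in\cl U(e,e')$ and $S^{-1}\in\cl U(e',e)$. We then say that $S$ \textbf{carries} $e$ to $e'$.

A positive normal functional $\psi$ is \textbf{$e$-central} if its support lies under $e_1$ and $\psi(e_tX)=\psi(Xe_t)$ for all $t$ and all $X\in M$. We denote by $Q(e)$ the supremum of the supports of the $e$-central functionals. The chain is \textbf{regular} if $Q(e)=e_1$ and \textbf{singular} if $Q(e)=0$. These notions depend only on the corner $e_1Me_1$. We use the same terms for nests.

\begin{proposition}
Let $\cl N$ be a nest in $M$ and put $e_t=\vee\{N\in\cl N:\omega(N)\le t\}$. Then $e$ is a right continuous unital chain whose set of values is $\cl N$.
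\end{proposition}
\pf
Normality gives $\omega(e_t)\le t$, and faithfulness gives $e_{\omega(N)}=N$. The projection $\wedge_{s>t}e_s$ belongs to $\cl N$ and $\omega$ is at most $t$ on it, so it equals $e_t$. \eop

An order isomorphism $\theta$ defined on $\cl N$ is thus described by the two unital chains $e_t$ and $e'_t=\theta(e_t)$.

\section{The regular part of the diagonal}

In this section we prove that conditions (a) and (b) are necessary. Let $e$ be a unital chain, $\cl A=\cl U(e,e)$, $\cl D=M\cap\{e_t:t\in[0,1]\}'$ and $Q=Q(e)$.

\begin{lemma}
i) The projection $Q$ is the support of an $e$-central functional, and it lies in the centre of $\cl D$.\\
ii) The chain $(e_tQ^\bot)$ is singular.
\end{lemma}
\pf
i) Since $M$ is $\sigma$-finite, $Q$ is the supremum of the supports of countably many $e$-central functionals. A norm convergent combination of these with positive coefficients is $e$-central and has support $Q$.

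If $U\in\cl D$ is unitary and $\psi$ is $e$-central, then so is $\psi(U\cdot U^*)$. Hence $Q$ commutes with $\cl D$. Since every $e_t$ is in $\cl D$, also $Q\in\cl D$.

\medskip

ii) A functional which is central for this chain is $e$-central and is supported under $Q^\bot$. So it is zero. \eop

We call $(e_tQ^\bot)$ the \textbf{singular part} of $e$.

\begin{lemma}
For every $X\in M$ the net $\Delta_F(X)Q$ converges $\sigma$-strongly to an element $\mathbb E(X)$ of $\cl DQ$. The map $\mathbb E$ is a $\cl D$-bimodule map, $\mathbb E(I)=Q$, and $\mathbb E$ is multiplicative on $\cl A$.
\end{lemma}
\pf
Let $\psi$ be $e$-central with support $Q$. The maps $\Delta_F$ are selfadjoint idempotents for the semi-inner product $\psi(Y^*X)$, and they decrease as $F$ is refined. So $(\Delta_F(X)Q)$ is a bounded Cauchy net for the corresponding seminorm. On bounded subsets of $MQ$ this seminorm defines the $\sigma$-strong topology, so the net converges.

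The limit commutes with every $e_t$, hence lies in $\cl DQ$. The bimodule property is inherited from the maps $\Delta_F$. If $X,Y\in\cl A$ then, as $\mathbb E(Y)=Q\mathbb E(Y)$,
$$\Delta_F(XY)Q=\Delta_F(X)\big(\Delta_F(Y)Q-\mathbb E(Y)\big)+\Delta_F(X)Q\,\mathbb E(Y).$$
The right side converges to $\mathbb E(X)\mathbb E(Y)$. \eop

Let $e'$ be a second unital chain, and consider the chain $e\oplus e'$ in $M_2(M)$. The projections $I\oplus0$ and $0\oplus I$ commute with this chain, hence with $Q(e\oplus e')$. Compression by either of them preserves central functionals. Therefore
\begin{equation}\label{sum}
Q(e\oplus e')=Q(e)\oplus Q(e').
\end{equation}

\begin{proposition}
Suppose that an invertible $S\in M$ carries $e$ to $e'$. Then $e(J)\sim e'(J)$ for every cell $J$, and there is $V\in M$ with
$$V^*V=Q(e),\qquad VV^*=Q(e'),\qquad Ve_t=e'_tV\quad\text{for all }t.$$
\end{proposition}
\pf
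The operator $X=\begin{pmatrix}0&S^{-1}\\ S&0\end{pmatrix}$ belongs to the algebra of the chain $e\oplus e'$, and $X^2=I$. So $\Delta_F(X)^2=I$ for every $F$. It follows that $e'(J)Se(J)$ is invertible from $e(J)(H)$ onto $e'(J)(H)$. Its polar decomposition gives $e(J)\sim e'(J)$.

Apply Lemma 2.2 to $e\oplus e'$. The operator $\mathbb E(X)$ is off-diagonal and commutes with $e\oplus e'$. By (\ref{sum}) its square is $Q(e)\oplus Q(e')$. So its lower left entry $T$ is invertible from $Q(e)(H)$ onto $Q(e')(H)$ and satisfies $Te_t=e'_tT$. Then $T^*T$ commutes with every $e_t$, and the partial isometry $V$ in the polar decomposition of $T$ has the required properties. \eop

\section{Singular chains}

In this section $g$ is a singular chain. Passing to the corner $g_1Mg_1$, we assume that it is unital. The maps $\Delta_F$ are those of $g$. We define
$$\cl K=\cl K(g)=\{X\in M: \text{the maps } t\mapsto g_tX,\ t\mapsto Xg_t \text{ are norm continuous}\}.$$
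This is a C*-algebra. Since $g_tg_s=g_{\min(s,t)}$, we have $g_s\cl K\subset\cl K$ and $\cl Kg_s\subset\cl K$. By uniform continuity, for $X\in\cl K$,
\begin{equation}\label{small}
\lim_F\ \max_{J\in F}\|g(J)X\|=0 .
\end{equation}
For a continuous nest in $B(H)$ the algebra $\cl K$ contains the compact operators. In general it is not obvious that it is nonzero.

\begin{lemma}
Let $A\in M$, $0\le A\le I$, and $\varepsilon,\eta>0$. There are $B\in M$ with $0\le B\le A$ and a partition $F$ such that
$$\|\Delta_F(B)\|\le\varepsilon\quad\text{and}\quad\omega(A-B)<\eta .$$
\end{lemma}
\pf
Suppose not. Put $\kappa=\omega(A)-\eta$. The choice $B=0$ shows that $\kappa\ge0$. Write $\alpha(Z)=A^{1/2}ZA^{1/2}$. For every $F$ and every $Z$ with $0\le Z\le I$ and $\|\Delta_F(\alpha(Z))\|\le\varepsilon$, we have $\omega(\alpha(Z))\le\kappa$.

On $M_{sa}\oplus M_{sa}$ consider the sublinear functional
$$p(X,Y)=\kappa\max\{\|X_+\|,\ \varepsilon^{-1}\|Y_+\|\}.$$
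Fix $F$. By homogeneity,
$$\omega(\alpha(Z))\le p\big(Z,\Delta_F(\alpha(Z))\big)\quad\text{for all } Z\ge0.$$
By (F3) there is a linear functional $f\le p$ for which the same inequality holds with $f$ in place of $p$. Since $p$ vanishes on pairs of negative operators, $f$ is positive. Also $f(I,\varepsilon I)\le\kappa$.

Put $\chi_F(X)=f(X,0)$ and $\psi_F(Y)=f(0,\Delta_F(Y))$, and extend them to positive functionals on $M$. Then
$$\omega\circ\alpha\le\chi_F+\psi_F\circ\alpha,\qquad \chi_F(I)+\varepsilon\psi_F(I)\le\kappa .$$
Moreover $\psi_F(g_tX)=\psi_F(Xg_t)$ whenever $t$ is an endpoint of a cell of $F$.

Let $(\chi,\psi)$ be a $w^*$ cluster point of the bounded net $(\chi_F,\psi_F)$ in $M^*\times M^*$. Then
$$\omega\circ\alpha\le\chi+\psi\circ\alpha,\qquad\chi(I)\le\kappa,$$
and $\psi(g_tX)=\psi(Xg_t)$ for all $t$ and $X$. By (F2) the normal part $\psi^n$ is $g$-central. Since $g$ is singular, $\psi^n=0$. Taking normal parts in the first inequality, we get $\omega\circ\alpha\le\chi^n\le\chi$. Evaluation at $I$ gives $\omega(A)\le\kappa$, a contradiction. \eop

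\begin{theorem}
Every increasing approximate unit of $\cl K$ converges $\sigma$-strongly to $I$.
\end{theorem}
\pf
Let $\delta>0$. Starting with $A_0=I$, use Lemma 3.1 to find a decreasing sequence of positive operators $A_k$ and partitions $F_k$ such that
$$\|\Delta_{F_k}(A_k)\|\le k^{-2},\qquad\omega(A_{k-1}-A_k)<2^{-k}\delta .$$
Let $A=\inf_kA_k$. Then $\omega(I-A)\le\delta$, and $\|g(J)A^{1/2}\|\le1/k$ for every $J\in F_k$.

A sufficiently short cell $(s,t]$ is covered by two cells of $F_k$, so that $\|(g_t-g_s)A^{1/2}\|\le2/k$. Hence $A^{1/2}\in\cl K$, and so $A\in\cl K$.

An increasing approximate unit of $\cl K$ converges $\sigma$-strongly to a projection $P$ which acts as the identity on $\cl K$. Thus $A\le P$ and $\omega(I-P)\le\delta$. As $\delta$ is arbitrary, $P=I$. \eop

In particular $\cl K(H)$ spans a dense subspace of $H$, so \emph{a singular chain is strongly continuous}.

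\begin{proposition}
i) For any sequence of numbers $\delta_n>0$ there is an increasing sequence of positive contractions $u_n\in\cl K$, with supremum $I$, such that
$$\sup_t\|u_ng_t-g_tu_n\|\le\delta_n .$$
ii) For every $\varepsilon>0$ there are positive $f_n\in\cl K$, $n\ge1$, such that
$$\sum_nf_n^2=I\quad\text{and}\quad\sup_t\Big\|g_t-\sum_nf_ng_tf_n\Big\|\le\varepsilon .$$
\end{proposition}
\pf
i) Inside the C*-algebra of bounded functions from $[0,1]$ to $M$, let $\cl B=C([0,1],\cl K)$ and let $G$ be the function $t\mapsto g_t$. By the definition of $\cl K$ we have $G\cl B\subset\cl B$ and $\cl BG\subset\cl B$. So $\cl B$ is an ideal of the C*-algebra generated by $\cl B$ and $G$.

Let $\Lambda$ be the set of positive elements of $\cl K$ of norm less than $1$. It is an increasing approximate unit of $\cl K$. Since every element of $\cl B$ has compact range, the constant functions $u\in\Lambda$ form an approximate unit of $\cl B$. In the bidual of the larger algebra they converge $w^*$ to a central projection. Hence $uG-Gu\to0$ weakly.

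For $v\in\Lambda$ the set $\{u\in\Lambda:u\ge v\}$ is convex. By Mazur's theorem it contains elements $u$ with $\|uG-Gu\|$ arbitrarily small. Using this and Theorem 3.2, choose inductively $u_n\in\Lambda$ with
$$u_n\ge u_{n-1},\qquad \omega(I-u_n)<1/n,\qquad\|u_nG-Gu_n\|\le\delta_n .$$

ii) Put $u_0=0$ and $f_n=(u_n-u_{n-1})^{1/2}$. The square root is a uniform limit of polynomials on $[0,1]$. So if the $\delta_n$ are small enough, then $\|g_tf_n-f_ng_t\|\le2^{-n}\varepsilon$ for all $n$ and $t$. It remains to note that
$$g_t-\sum_nf_ng_tf_n=\sum_n(g_tf_n-f_ng_t)f_n .$$
\eop

\section{Absorption of singular chains}

Let $e$ and $g$ be chains in $M$, not necessarily unital. We say that $e$ \textbf{dominates} $g$ if $g(J)\precsim e(J)$ for every cell $J$.

In this section $g$ is singular and $e$ dominates $g$. We write $\cl K\subset g_1Mg_1$ for the algebra of section 3, $\cl Z$ for the centre of $M$, and $\cl C$ for the abelian von Neumann algebra generated by $\cl Z$ and the projections $e_t$.

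\begin{lemma}
For every cell $J$ the projection $g(J)$ is zero or properly infinite. In particular $g(J)\sim c(g(J))$.
\end{lemma}
\pf
Suppose that $z\in\cl Z$ is a projection and that $P=zg(J)$ is finite and nonzero. Let $\tau$ be a normal tracial state of $PMP$. Since $P$ commutes with $g$, the state $X\mapsto\tau(PXP)$ is $g$-central, which is impossible. The last statement follows from (F1). \eop

\begin{lemma}
Let $J$ be a cell, $c=c(g(J))$, $\rho$ a positive normal functional and $\delta>0$. There is a projection $R\in\cl C$ such that
$$R\le c\,e(J),\qquad c\precsim R,\qquad\rho(R)<\delta .$$
\end{lemma}
\pf
We may assume that $c\ne0$. For a subdivision $F=\{J_1,\dots,J_n\}$ of $J$ into cells, put $c_k=c(g(J_k))$ and $m_F=\sum_kc_k$. Then $c=\vee_kc_k$, so $m_F$ is invertible in $\cl Zc$. Its inverse $h_F$ in $\cl Zc$ decreases as $F$ is refined. Let $h=\inf_Fh_F$.

We claim that $h=0$. For $X\in\cl K$,
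$$X^*g(J)X=\sum_kX^*g(J_k)X\le\max_k\|g(J_k)X\|^2\,m_F .$$
Multiply by $h$ and use $hm_F\le c$ and (\ref{small}). This gives $hX^*g(J)X=0$. By Theorem 3.2, $hg(J)=0$. Hence $h=hc=0$.

Fix $F$ with $\rho(h_F)<\delta$. Let $y$ run through the atoms under $c$ of the finite Boolean algebra generated by $c_1,\dots,c_n$. Let $m(y)\ge1$ be the number of indices $k$ with $y\le c_k$, so that $h_F=\sum_ym(y)^{-1}y$. Since $\sum_k\rho(ye(J_k))\le\rho(y)$, there is an index $k(y)$ with
$$y\le c_{k(y)},\qquad\rho\big(ye(J_{k(y)})\big)\le\rho(y)/m(y).$$
Put $R=\sum_yye(J_{k(y)})$. Then $R\le c\,e(J)$ and $\rho(R)\le\rho(h_F)<\delta$. Finally $c_k\sim g(J_k)\precsim e(J_k)$ by Lemma 4.1. So $y\precsim ye(J_{k(y)})$ for every $y$, and $c\precsim R$. \eop

\begin{lemma}
Let $(J_m)$ be any sequence of cells, with repetitions allowed. There are mutually orthogonal projections $R_m\in\cl C$ such that $R_m\le e(J_m)$ and $g(J_m)\precsim R_m$.
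\end{lemma}
\pf
Put $c_m=c(g(J_m))$. Choose a sequence of indices $m(1),m(2),\dots$ in which every index occurs infinitely often. By Lemma 4.2 we can choose inductively projections $P_i\in\cl C$ and partial isometries $V_i\in M$ such that
$$P_i\le c_{m(i)}e(J_{m(i)}),\qquad V_i^*V_i=c_{m(i)},\qquad V_iV_i^*\le P_i,\qquad\sum_{j<i}\omega(V_j^*P_iV_j)<2^{-i}.$$
The projections $P_i'=P_i\prod_{k>i}(I-P_k)$ belong to $\cl C$ and are mutually orthogonal. Put
$$R_m=\sum_{m(i)=m}P_i',\qquad W_i=P_i'V_i .$$
The $R_m$ are mutually orthogonal and $R_m\le c_me(J_m)$.

We have $0\le c_{m(i)}-W_i^*W_i=V_i^*(P_i-P_i')V_i$, and
$$\omega\big(V_i^*(P_i-P'_i)V_i\big)\le\sum_{k>i}\omega(V_i^*P_kV_i)\le2^{-i}.$$
Fix $m$ with $c_m\neq0$, and let $i\to\infty$ through the indices with $m(i)=m$. Then $W_i^*W_i\to c_m$ $\sigma$-strongly.

Let $z\le c_m$ be a nonzero central projection and $P=zR_m$. Since $zW_i=PW_i$ and $zW_i^*W_i\to z$, we have $P\ne0$. Suppose that $P$ is finite, and let $\tau$ be a normal tracial state of $PMP$. The operators $Y_i=W_iP$ lie in $PMP$, and
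$$\tau(Y_i^*Y_i)=\tau(PW_i^*W_iP)\to1 .$$
On the other hand $Y_iY_i^*\le zP'_i$, and the $zP_i'$ are mutually orthogonal subprojections of $P$. So $\tau(Y_iY_i^*)\to0$, a contradiction.

Thus $R_m$ is properly infinite with central support $c_m$. By (F1), $g(J_m)\le c_m\sim R_m$. \eop

\begin{proposition}
For every $\varepsilon>0$ there is $W\in M$ such that
$$W^*W=g_1,\qquad WW^*\le e_1,\qquad\sup_t\|e_tW-Wg_t\|\le\varepsilon .$$
\end{proposition}
\pf
By Proposition 3.3 there are positive $f_n\in\cl K$ with $\sum_nf_n^2=g_1$ and
\begin{equation}\label{first}
\sup_t\Big\|g_t-\sum_nf_ng_tf_n\Big\|\le\varepsilon^2/2 .
\end{equation}
By (\ref{small}) there are partitions $F_n$ such that $\|f_ng(J)f_n\|\le2^{-n-1}\varepsilon^2$ for $J\in F_n$.

Apply Lemma 4.3 to the cells of all the $F_n$. For $n\ge1$ and $J\in F_n$ we obtain mutually orthogonal projections $R_{n,J}\in\cl C$ and partial isometries $V_{n,J}$ with
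$$V_{n,J}^*V_{n,J}=g(J),\qquad V_{n,J}V_{n,J}^*\le R_{n,J}\le e(J).$$
The operators $V_{n,J}f_n$ have mutually orthogonal ranges, and $\sum_{n,J}f_ng(J)f_n=g_1$. So the series
$$W=\sum_{n,J}V_{n,J}f_n$$
converges strongly, $W^*W=g_1$ and $WW^*\le e_1$.

Fix $t$ and put $X=W^*e_tW$. Since $e_t$ commutes with the $R_{n,J}$, there are no cross terms in $X$, and
$$X-\sum_nf_ng_tf_n=\sum_n\sum_{J\in F_n}f_n\big(V_{n,J}^*e_tV_{n,J}-g_tg(J)\big)f_n .$$
Let $J=(a,b]$. If $b\le t$, both operators in the bracket equal $g(J)$. If $t\le a$, both are zero. For each $n$ there is at most one cell with $a<t<b$, and for this cell both operators lie between $0$ and $g(J)$. Hence the right side has norm at most $\sum_n2^{-n-1}\varepsilon^2=\varepsilon^2/2$. With (\ref{first}) this gives $\|X-g_t\|\le\varepsilon^2$.

Finally,
$$(e_tW-Wg_t)^*(e_tW-Wg_t)=(g_1-g_t)(X-g_t)(g_1-g_t)+g_t(g_t-X)g_t ,$$
and the right side has norm at most $\varepsilon^2$. \eop

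\begin{theorem}
Let $g$ be a singular chain dominated by a chain $e$, and suppose that $e_1g_1=0$. For every $\varepsilon>0$ there is $U\in M$ such that
$$U^*U=e_1+g_1,\qquad UU^*=e_1,\qquad\sup_t\|e_tU-U(e_t+g_t)\|\le\varepsilon .$$
\end{theorem}
\pf
Let $(p_k)$ be the minimal diagonal projections of $B(\ell^2)$. We identify $M$ with the corner $M\otimes p_1$ of $M\bar\otimes B(\ell^2)$, and put $\tilde g_t=g_t\otimes I$.

If $\psi$ is $\tilde g$-central, then each functional $X\mapsto\psi(X\otimes p_k)$ is $g$-central, hence zero. So $\tilde g$ is singular. By Lemma 4.1 and (F1), $\tilde g(J)\sim g(J)\otimes p_1$. So $e$ dominates $\tilde g$. Proposition 4.4 provides $W$ with
$$W^*W=\tilde g_1,\qquad WW^*\le e_1,\qquad\sup_t\|e_tW-W\tilde g_t\|\le\varepsilon/5 .$$

Let $T$ be the tensor product of $g_1$ with the unilateral shift. It commutes with $\tilde g$, and $T^*T=\tilde g_1$, $TT^*=\tilde g_1-g_1$. Define
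$$U=(e_1-WW^*)+WTW^*+Wg_1 .$$
The three summands are partial isometries. Their initial projections are $e_1-WW^*$, $WW^*$ and $g_1$. Their final projections are $e_1-WW^*$, $W(\tilde g_1-g_1)W^*$ and $Wg_1W^*$. Hence $U^*U=e_1+g_1$ and $UU^*=e_1$. In particular $U\in M$.

Put $Y=W(T-\tilde g_1)W^*$, so that $U=e_1+Y+Wg_1$. Since $e_1g_1=0$,
$$e_tU-U(e_t+g_t)=(e_tY-Ye_t)+(e_tW-W\tilde g_t)g_1 .$$
As $T-\tilde g_1$ has norm at most $2$ and commutes with $\tilde g_t$, the first term has norm at most $4\varepsilon/5$. The second has norm at most $\varepsilon/5$. \eop

\section{The similarity theorem}

The next lemma is Arveson's distance formula \cite{arv75}. We recall Power's proof \cite{pow}, to make clear that it stays inside $M$.

\begin{lemma}
Let $e,e'$ be unital chains, $X\in M$ and $d=\sup_t\|(I-e'_t)Xe_t\|$. There is $Y\in M$ with $\|Y\|\le d$ and $X-Y\in\cl U(e,e')$.
\end{lemma}
\pf
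We use Parrott's completion \cite{par}. Suppose that the column with entries $a,b$ and the row with entries $b,c$ have norm at most $d$, the entries lying in the appropriate corners of $M$. Then $a=\alpha(d^2-b^*b)^{1/2}$ and $c=(d^2-bb^*)^{1/2}\gamma$ for contractions $\alpha,\gamma\in M$. The matrix
$$\begin{pmatrix}a&-\alpha b^*\gamma\\ b&c\end{pmatrix}=\begin{pmatrix}\alpha&0\\0&1\end{pmatrix}\begin{pmatrix}(d^2-b^*b)^{1/2}&-b^*\\ b&(d^2-bb^*)^{1/2}\end{pmatrix}\begin{pmatrix}1&0\\0&\gamma\end{pmatrix}$$
has norm at most $d$.

Let $F$ be a partition with cells $J_1,\dots,J_n$, listed from left to right. Put $Y_{ij}=e'(J_i)Xe(J_j)$ for $i>j$. Define the entries $Y_{ij}\in e'(J_i)Me(J_j)$ with $i\le j$ in order of increasing $j-i$. At each step use the completion above, so that the submatrix with rows $\ge i$ and columns $\le j$ has norm at most $d$.

We obtain $Y_F\in M$ with $\|Y_F\|\le d$ and $(I-e'_t)(X-Y_F)e_t=0$ for all endpoints $t$ of cells of $F$. Let $Y$ be a $w^*$ cluster point of the net $(Y_F)$. \eop

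\begin{lemma}
Let $e,e'$ be unital chains and $U\in M$ a unitary with
$$\sup_t\|Ue_t-e'_tU\|\le\varepsilon<1/3.$$
There is an invertible $S\in M$ with $\|S-U\|\le\varepsilon$ which carries $e$ to $e'$.
\end{lemma}
\pf
The operators $(I-e'_t)Ue_t$ and $(I-e_t)U^*e'_t$ have norm at most $\varepsilon$. By Lemma 5.1 there are $S\in\cl U(e,e')$ and $T\in\cl U(e',e)$ with $\|S-U\|\le\varepsilon$ and $\|T-U^*\|\le\varepsilon$. In particular $S$ is invertible.

Since $\|TS-I\|\le2\varepsilon+\varepsilon^2<1$, the operator $TS$ is invertible in the algebra $\cl U(e,e)$. So $S^{-1}=(TS)^{-1}T\in\cl U(e',e)$. \eop

\begin{theorem}
Let $M$ be a $\sigma$-finite von Neumann algebra, $\theta:\cl N_1\to\cl N_2$ an order isomorphism between nests in $M$, and $Q_i=Q(\cl N_i)$. The following are equivalent:

i) $\theta$ is implemented by an invertible element of $M$.

ii) $E\sim\theta(E)$ for every interval $E$ of $\cl N_1$, and there is $V\in M$ such that
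$$V^*V=Q_1,\qquad VV^*=Q_2,\qquad VN=\theta(N)V\quad\text{for all } N\in\cl N_1 .$$

iii) For every $\varepsilon>0$ there is a unitary $U\in M$ such that
$$\sup_{N\in\cl N_1}\|UNU^*-\theta(N)\|\le\varepsilon .$$

iv) For every $\varepsilon>0$ there are a unitary $U\in M$ and an invertible $S\in M$ such that $S$ implements $\theta$ and $\|S-U\|\le\varepsilon$.
\end{theorem}
\pf
Let $e$ be the chain of $\cl N_1$ given by Proposition 1.1, and let $e'_t=\theta(e_t)$. The implication i) $\Rightarrow$ ii) is Proposition 2.3, iii) $\Rightarrow$ iv) is Lemma 5.2, and iv) $\Rightarrow$ i) is trivial.

Assume ii). Let $g_t=e_tQ_1^\bot$ and $g'_t=e'_tQ_2^\bot$. These chains are singular by Lemma 2.1. For every cell $J$ we have $g'(J)\le e'(J)\sim e(J)$. So $e$ dominates $g'$, and similarly $e'$ dominates $g$.

We apply Theorem 4.5 in $M_2(M)$ to the pairs of chains $(e\oplus0,\,0\oplus g')$ and $(e'\oplus0,\,0\oplus g)$. We obtain partial isometries $U_1,U_2$ with initial projections $I\oplus Q_2^\bot$ and $I\oplus Q_1^\bot$ respectively, both with final projection $I\oplus0$, such that for all $t$
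$$\|(e_t\oplus0)U_1-U_1(e_t\oplus g'_t)\|\le\varepsilon/2,\qquad\|(e'_t\oplus0)U_2-U_2(e'_t\oplus g_t)\|\le\varepsilon/2 .$$
The operator
$$Y=\begin{pmatrix}V&Q_2^\bot\\ Q_1^\bot&0\end{pmatrix}$$
satisfies
$$Y^*Y=I\oplus Q_2^\bot,\qquad YY^*=I\oplus Q_1^\bot,\qquad Y(e_t\oplus g'_t)=(e'_t\oplus g_t)Y .$$
Therefore $U_2YU_1^*=U\oplus0$ for a unitary $U\in M$, and $\|Ue_t-e'_tU\|\le\varepsilon$ for all $t$. This proves iii). \eop

\begin{remark}
{\rm Let $M=B(H)$. A central functional is given by a positive trace class operator which commutes with the nest. Its eigenspaces for nonzero eigenvalues are finite dimensional and reduce the nest, so they lie under the sum of the atoms. Conversely every state supported under an atom is central. So $Q_i$ is the sum of the atoms of $\cl N_i$. Atoms are intervals, and hence the second half of ii) follows from the first. This is the criterion of \cite{davsim}.}
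\end{remark}

\begin{corollary}
An order isomorphism between regular nests is implemented by an invertible element of $M$ if and only if it is implemented by a unitary of $M$.
\end{corollary}
\pf
In this case the operator $V$ of Theorem 5.3 is unitary. \eop

This applies to all nests in a finite algebra. More generally it applies when there are faithful normal expectations onto the diagonals, since the composition of $\omega$ with such an expectation is a faithful central state.

\begin{corollary}
Any two singular nests in a factor $M$ are similar. Every order isomorphism between them is implemented by an invertible element of $M$.
\end{corollary}
\pf
A singular nest has no atoms, since $\omega(E\cdot E)$ is central when $E$ is an atom. So $\omega$ maps it onto $[0,1]$, and any two singular nests are order isomorphic. By Lemma 4.1 all their intervals are equivalent to $I$. Condition ii) of Theorem 5.3 holds with $V=0$. \eop

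Every infinite factor contains singular nests. Indeed, let $\mu$ be a nonatomic probability measure on $[0,1]$, and let $\chi_t$ denote multiplication by the characteristic function of $[0,t]$ on $L^2(\mu)$. The chain
\begin{equation}\label{volt}
v^\mu_t=I\otimes\chi_t\in M\bar\otimes B(L^2(\mu))
\end{equation}
is singular, because no nonzero trace class operator commutes with $L^\infty(\mu)$. If $M$ is an infinite factor, then $M\bar\otimes B(L^2(\mu))\cong M$.

\begin{example}
{\rm Let $R$ be a factor of type II$_1$ and $M_0$ an infinite factor. The factor $M=R\bar\otimes M_0$ is of type II$_\infty$ or III. Let $\cl N_1$ be a continuous nest in $R\otimes I$, and let $\cl N_2$ be a singular nest in $M$. Both nests are order isomorphic to $[0,1]$, and all their intervals are equivalent to $I$. But the product of the trace of $R$ with a faithful normal state of $M_0$ is central for $\cl N_1$. So $Q_1=I$ and $Q_2=0$, and the nests are not similar.}
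\end{example}

\section{Decomposition of the bimodule}

We now identify $Q_1$ and $Q_2$ with the projections which cut out the direct summand in the decomposition of \cite{el}. For algebras compare \cite{ls1,ls2}. The decomposition itself is not claimed to be new. We include the short proof because it explains condition (b).

Let $\theta$, $Q_1$, $Q_2$ be as in Theorem 5.3, let $\cl U$ and $\Delta(\cl U)$ be as in the introduction, and put
$$\cl U_0=[\theta(N)XN^\bot:X\in M,\ N\in\cl N_1]^{-w^*}.$$

\begin{theorem}
We have $\Delta(\cl U)Q_1=Q_2\Delta(\cl U)$ and
$$\cl U=\cl U_0\oplus Q_2\Delta(\cl U)Q_1 .$$
\end{theorem}
\pf
Let $e$ be a unital chain, with $\cl A$, $\cl D$, $Q$ as in section 2. Let $\cl A_0$ be the $w^*$-closed span of the spaces $e_tMe_t^\bot$. It is an ideal of $\cl A$. It suffices to prove that
\begin{equation}\label{dec}
\cl A=\cl A_0\oplus\cl DQ .
\end{equation}
The theorem follows on applying this to the chain $e_t\oplus\theta(e_t)$ in $M_2(M)$, using (\ref{sum}) and taking lower left corners.

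For $X\in\cl A$ we have $X-\Delta_F(X)\in\cl A_0$, and every $w^*$ cluster point of $(\Delta_F(X))$ lies in $\cl D$. So $\cl A=\cl A_0+\cl D$.

Next we show that $Q^\bot\in\cl A_0$. Apply Proposition 3.3 i), with $\delta_n=1/n$, to the singular part of $e$. By Lemma 5.1 there are $X_n\in\cl A$ with $\|X_n-u_n\|\le1/n$. By (\ref{small}) there are partitions $F_n$ with $\|\Delta_{F_n}(u_n)\|\le1/n$. Then $X_n-\Delta_{F_n}(X_n)$ belongs to $\cl A_0$ and is within $3/n$ of $u_n$. Since $u_n$ increases to $Q^\bot$, we get $Q^\bot\in\cl A_0$. Hence $\cl A=\cl A_0+\cl DQ$.

Finally let $\psi$ be $e$-central with support $Q$. For $D\in\cl D$ the normal functional $X\mapsto\psi(D^*X)$ vanishes on $\cl A_0$. So if $D\in\cl A_0\cap\cl DQ$, then $\psi(D^*D)=0$ and $D=0$. This proves (\ref{dec}). \eop

Thus Theorem 5.3 says that the direct summand of the diagonal and the equivalence classes of the intervals are a complete set of invariants for similarity.

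\section{Factorization along a nest in a factor}

Let $\cl N$ be a nest in $M$ and $\cl A$ its nest subalgebra. We say that $\cl N$ has the \textbf{factorization property} if every positive invertible $T\in M$ can be written $T=A^*A$ with $A,A^{-1}\in\cl A$.

We call $N\in\cl N\setminus\{0,I\}$ a \textbf{point of infinity} if $N''-N'$ is an infinite projection whenever $N',N''\in\cl N$ and $N'<N<N''$.

\begin{theorem}
A nest in a $\sigma$-finite factor has the factorization property if and only if it has at most countably many points of infinity. When the property fails, there are positive operators arbitrarily close to $I$ which do not factor.
\end{theorem}
\pf
Let $e$ be the chain of $\cl N$ given by Proposition 1.1, and let
$$\Sigma=\{t\in(0,1): e_{s'}-e_s\text{ is infinite whenever } s<t<s'\}.$$
This set is closed in $(0,1)$, and it is contained in the compact set $\omega(\cl N)$. If $t\in\Sigma$, then $e_t$ is a point of infinity. Conversely, if $N$ is a point of infinity and $\omega(N)$ is a two-sided limit point of $\omega(\cl N)$, then $\omega(N)\in\Sigma$. All but countably many points of $\omega(\cl N)$ are two-sided limit points. So the condition in the theorem says that $\Sigma$ is countable.

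\medskip

Suppose that $\Sigma$ is countable. We claim that every singular chain $g$ dominated by $e$ is zero. If $e(J)$ is finite, then $g(J)=0$ by Lemma 4.1. So the increasing function $t\mapsto\omega(g_t)$ is locally constant outside the countable closed set $\Sigma\cup\{0,1\}$. It is continuous, by the observation after Theorem 3.2. Hence it is constant, and $g=0$.

Let $T\in M$ be positive and invertible, $S=T^{1/2}$, and let $e'_t$ be the range projection of $Se_t$. Then $S$ carries $e$ to $e'$. By Proposition 2.3 the singular parts of $e$ and $e'$ are both dominated by $e$, so they vanish. The same proposition now gives a unitary $V\in M$ with $Ve_t=e'_tV$. The operator $A=V^*S$ carries $e$ to itself, so $A,A^{-1}\in\cl A$, and $A^*A=T$.

\medskip

Suppose that $\Sigma$ is uncountable. Then it contains a Cantor set, and hence uncountably many disjoint Cantor sets. The chain $e$ is right continuous, so it defines a spectral measure on $[0,1]$, which we also denote by $e$. One of these Cantor sets, say $C$, has $\omega(e(C))=0$, that is, $e(C)=0$. Let $\mu$ be a nonatomic probability measure on $C$.

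In the factor $M\bar\otimes B(\mathbb C\oplus L^2(\mu))$ regard $M$ as the first corner, and let $g=v^\mu$ be the singular chain (\ref{volt}) in the second corner. If $g(J)\ne0$, the interior of $J$ meets $C\subset\Sigma$, so $e(J)$ is infinite. By (F1), $e$ dominates $g$.

Let $0<\varepsilon<1/3$, and let $U$ be given by Theorem 4.5. Then
$$e'_t=U(e_t+g_t)U^*$$
is a unital chain in $M$, and $\|e'_t-e_t\|\le\varepsilon$ for all $t$. By Lemma 5.2 there is an invertible $S\in M$ with $\|S-I\|\le\varepsilon$ which carries $e$ to $e'$. Put $T=S^*S$, so that $\|T-I\|\le3\varepsilon$.

If $T=A^*A$ with $A,A^{-1}\in\cl A$, then $V=SA^{-1}$ is a unitary which carries $e$ to $e'$. So $Ve_tV^*=e'_t$ for all $t$. The same relation holds for the spectral measures, and therefore
$$0=Ve(C)V^*=U\big(e(C)+g(C)\big)U^*=Ug_1U^*\ne0 .$$
This contradiction shows that $T$ does not factor. \eop

In a type III factor every element of $\cl N\setminus\{0,I\}$ is a point of infinity. We obtain:

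\begin{corollary}
A nest in a $\sigma$-finite factor of type III has the factorization property if and only if it is countable.
\end{corollary}

\begin{remark}
{\rm In $B(H)$ an element of $\cl N\setminus\{0,I\}$ which is not a point of infinity is isolated in the order topology, so there are only countably many such elements. Theorem 7.1 then reduces to Larson's theorem \cite{lar}. In a finite factor there are no points of infinity, and it reduces to Arveson's theorem \cite{arv67}. For earlier results on factorization in general von Neumann algebras see \cite{pit}. In type II$_\infty$ the order type alone does not decide the question. A continuous nest has the factorization property if all its elements other than $I$ are finite, and it fails to have it if all its intervals are infinite.}
\end{remark}

\end{document}
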